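\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}[1]{\mathbf{#1}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\On}{On}
\DeclareMathOperator{\Off}{Off}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

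\title[Approximate satisfaction of identities]{Approximate satisfaction of identities on contractible polyhedra is $\Pi_2$-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the complexity of approximate satisfaction of equations by continuous operations, solving a problem of W.~Taylor. For every contractible finite simplicial complex $A$ with more than one point, the finite sets of equations that can be satisfied on $A$ with arbitrarily small error form a $\Pi_2$-complete set. Moreover, no algorithm separates error $0$ from error at least half the diameter of $A$. On $[0,1]$ this gap is optimal, and the infimum of the errors is always $0$ or the reciprocal of an integer. We also answer Taylor's questions on Boolean algebras, on groups of exponent $2$ in the plane, on analytic operations on the real line, and on the finiteness property of Mal'tsev conditions.
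\end{abstract}

\maketitle

\section{Introduction}

In \cite{TaylorApprox}, Taylor associated with a metric space $A$ and a set of equations $\Sigma$ a number $\lambda_A(\Sigma)$: the infimum of the errors within which continuous operations on $A$ can satisfy $\Sigma$. He proved that, for a finite simplicial complex $A$, the finite sets $\Sigma$ with $\lambda_A(\Sigma)=0$ form a $\Pi_2$ set, and he asked whether this set lies lower in the arithmetical hierarchy \cite[Problem~7]{TaylorApprox}. Our main result, Theorem~\ref{t:main}, gives a negative answer: \emph{For every contractible finite simplicial complex with more than one point, this set is $\Pi_2$-complete}.

The question belongs to the study, going back to Wallace \cite{Wallace}, of the algebraic structures that a given space can carry; see \cite{TaylorSurvey} for a survey. A space is \emph{compatible} with $\Sigma$ if it has continuous operations that satisfy $\Sigma$ exactly. Taylor showed that compatibility with $\R$ is undecidable \cite{TaylorIntervals}, whereas compatibility with many spaces, among them the $2$-sphere, is decidable \cite{TaylorSpaces,TaylorSurvey}. For approximate satisfaction he obtained upper bounds on the complexity (Theorem~\ref{t:Taylor} below). These are the closest earlier results, and we know of no earlier lower bound for any contractible complex, including $[0,1]$.

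Undecidability proofs for exact satisfaction do not carry over directly. The operations of an approximate model have no prescribed modulus of continuity. Hence an equation that holds approximately cannot be applied inside a term, and even an inconsistent set of equations may have $\lambda_A(\Sigma)=0$ \cite{TaylorApprox}. In addition, the error grows with the length of a deduction, while we need to control computations of unbounded length.

We get around both obstacles by means of equalities that hold exactly for topological reasons. By the Borsuk--Ulam theorem, a continuous operation of large arity on a finite-dimensional continuum takes the same value at two tuples that are related by one of finitely many patterns (Section~\ref{s:coincidences}). From these patterns we extract two families, each of which can be avoided, although their union cannot. An operation with parameters then behaves as a predicate in those parameters, and equations can impose clauses on such predicates (Section~\ref{s:clauses}). With these clauses we describe the run of a counter machine (Section~\ref{s:machines}). By compactness, every approximate model has to abandon an infinite run at some time, and the error that this costs is governed by the output produced up to that time (Section~\ref{s:main}).

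The same construction shows that no algorithm separates the sets $\Sigma$ compatible with $A$ from those with $\lambda_A(\Sigma)\geq\diam(A)/2$ (Theorem~\ref{t:gap}). In Section~\ref{s:interval} we prove that the values of $\lambda_{[0,1]}$ are exactly $0,1,1/2,1/3,\dots$, we find the complexity of every threshold, and we answer \cite[Problem~5]{TaylorApprox}.

The appendices settle further questions of \cite{TaylorApprox}. Appendix~\ref{s:boolean} gives a lower bound for Boolean algebras on every nondegenerate continuum (Problem~2), and treats groups of exponent $2$ on $\R^n$, a case left open there for $n=2$. Appendix~\ref{s:analytic} proves the recursive inseparability asked for in Problem~10. Appendix~\ref{s:finiteness} gives a short counterexample for Problem~8.

\section{Approximate models}\label{s:definitions}

All spaces are nonempty, all operations are finitary, and $0\in\N$. In algorithmic statements, operation symbols are drawn from a fixed recursive signature with infinitely many symbols of each arity. We use the same letter for a symbol and for its interpretation.

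\begin{definition}[\cite{TaylorApprox}]
Let $(A,d)$ be a metric space, let $\Sigma$ be a set of equations, and let $\eps\geq0$. An \emph{$\eps$-model} of $\Sigma$ on $A$ is an interpretation of the operation symbols by continuous operations on $A$ such that $d(\sigma,\tau)\leq\eps$ for every equation $\sigma\approx\tau$ in $\Sigma$ and every assignment of the variables. We set
\[
\lambda_A(\Sigma):=\inf\{\,\eps\geq0\mid\Sigma\text{ has an $\eps$-model on }A\,\}\in[0,\infty].
\]
We say that $\Sigma$ is \emph{compatible} with $A$ if it has a $0$-model on $A$.
\end{definition}

\begin{theorem}[{\cite[\S\S0.2, 0.4]{TaylorApprox}}]\label{t:Taylor}
Let $A$ be a finite simplicial complex with its usual metric. For every computable real $\alpha$, the set of finite $\Sigma$ with $\lambda_A(\Sigma)<\alpha$ is recursively enumerable. The set of finite $\Sigma$ with $\lambda_A(\Sigma)=0$ is $\Pi_2$.
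\end{theorem}

\begin{remark}\label{r:metric}
Any two metrics that induce the same compact topology are uniformly equivalent. So, for compact $A$, the condition $\lambda_A(\Sigma)=0$ depends only on the topology.
\end{remark}

\section{Coincidences}\label{s:coincidences}

\subsection{Existence of coincidences}

A \emph{continuum} is a compact connected metric space.

\begin{definition}
Fix $n\geq1$, and let $a$ and $b$ be elements of a set $C$. A \emph{chain from $a$ to $b$} is a tuple $\tp z=(z_0,\dots,z_{n+1})$ of elements of $C$ with $z_0=a$ and $z_{n+1}=b$. For $S\subseteq\{0,\dots,n\}$, let $S^c$ be its complement, and let $\tp z^S\in C^{n+1}$ be the tuple whose entry of index $i\in\{0,\dots,n\}$ is $z_{i+1}$ if $i\in S$, and $z_i$ otherwise. A function $F$ with domain $C^{n+1}$ has an \emph{$S$-coincidence between $a$ and $b$} if
\[
F(\tp z^S)=F(\tp z^{S^c})
\]
for some chain $\tp z$ from $a$ to $b$.
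\end{definition}

The next proof views a sphere as a space of signed partitions of an interval. This is the classical device behind the Hobby--Rice theorem and necklace splitting \cite{HobbyRice,Matousek}.

\begin{lemma}\label{l:BU}
Let $C$ be a continuum, let $a,b\in C$, and let $F\colon C^{n+1}\to\R^n$ be continuous. Then, for some $S$, the function $F$ has an $S$-coincidence between $a$ and $b$.
\end{lemma}

\begin{proof}
Embed $C$ in the Hilbert space $\ell^2$, and extend $F$ continuously to $(\ell^2)^{n+1}$ by Tietze's theorem. Let $j\geq1$. The open $1/j$-neighbourhood of $C$ is connected, and so it contains a path $p\colon[0,1]\to\ell^2$ from $a$ to $b$. For $x\in\R^{n+1}$ with $|x_0|+\dots+|x_n|=1$, set
\[
t_i:=\sum_{l<i}|x_l|\quad(0\leq i\leq n+1),\qquad
\Phi(x):=\bigl(p(t_i+\max\{x_i,0\})\bigr)_{0\leq i\leq n}.
\]
The map $\Phi$ is continuous. By the Borsuk--Ulam theorem, $F(\Phi(x))=F(\Phi(-x))$ for some $x$. Set $z_i:=p(t_i)$ and $S:=\{\,i\mid x_i>0\,\}$. Then $\tp z$ is a chain from $a$ to $b$, and we have $\Phi(x)=\tp z^S$ and $\Phi(-x)=\tp z^{S^c}$.

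Now let $j$ tend to infinity. Since $C$ is compact, along a subsequence the set $S$ is constant and the chains converge to a chain in $C$. This chain gives the required coincidence.
\end{proof}

\subsection{Two avoidable families}

\begin{notation}\label{n:standing}
From here to the end of Section~\ref{s:main}, $(A,d)$ is a contractible compact metric space that has more than one point and is homeomorphic to a subset of $\R^n$. We set $D:=\diam(A)$.

The two projections $A\times A\to A$ are homotopic, so we may fix a continuous map
\[
H\colon A\times A\times[0,1]\to A,\qquad H(x,y,0)=x,\quad H(x,y,1)=y.
\]
Being path-connected, $A$ contains an arc, which we identify topologically with $[0,1]$. By Tietze's theorem, there is a retraction $\pi\colon A\to[0,1]$. We apply $\pi$ to tuples entrywise. Absolute values always refer to the usual distance of $[0,1]$, which may differ from $d$.
\end{notation}

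\begin{proposition}\label{p:families}
There are families $\cS_0,\cS_1$ of subsets of $\{0,\dots,n\}$ and continuous maps $F_0,F_1\colon A^{n+1}\to A$ with the following properties.
\begin{enumerate}
\item For all $a,b\in A$, every continuous $F\colon A^{n+1}\to A$ has an $S$-coincidence between $a$ and $b$ for some $S\in\cS_0\cup\cS_1$.
\item For $i\in\{0,1\}$ and $S\in\cS_{1-i}$, the map $F_i$ has no $S$-coincidence between $0$ and $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Say that a continuous map $G\colon[0,1]^{n+1}\to A$ \emph{avoids} a family $\cS$ if it has no $S$-coincidence between $0$ and $1$ with $S\in\cS$. Call $\cS$ \emph{avoidable} if such a map exists. Since $A$ embeds in $\R^n$, Lemma~\ref{l:BU} shows that the family of all subsets is not avoidable.

Every family $\{S\}$ is avoidable. Indeed, the linear form $\ell(\tp w):=\sum_{i\in S}w_i-\sum_{i\notin S}w_i$ satisfies
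\[
\ell(\tp z^S)-\ell(\tp z^{S^c})=\sum_{i=0}^n(z_{i+1}-z_i)=1
\]
for every chain $\tp z$ from $0$ to $1$, and we may compose $\ell$ with a continuous injection $\R\to[0,1]\subseteq A$.

Let $\cS$ be an inclusion-minimal family that is not avoidable. It has at least two members, so it is the union of two proper subfamilies $\cS_0$ and $\cS_1$. By minimality, some $G_i$ avoids $\cS_{1-i}$. The maps $F_i:=G_i\circ\pi$ satisfy (2). For (1), precompose $F$ in each variable with a path from $a$ to $b$, and use the fact that the resulting map does not avoid $\cS$.
\end{proof}

We fix these families and maps. The equations written below depend on $A$ only through the finite data $(n,\cS_0,\cS_1)$.

\section{Switches and clauses}\label{s:clauses}

\subsection{Switches}

We reserve two constant symbols $c_0$ and $c_1$.

\begin{definition}
A \emph{switch of rank $r$} is an operation symbol $P$ of arity $r+n+1$. We write it as $P(\xi;\tp w)$, where $\xi$ has length $r$. Given continuous interpretations of $P$, $c_0$ and $c_1$ on $A$, we let $\On(P)$ be the set of all $\xi\in A^r$ such that $P(\xi;-)$ has an $S$-coincidence between $c_0$ and $c_1$ for some $S\in\cS_1$. We define $\Off(P)$ in the same way, with $\cS_0$ in place of $\cS_1$.
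\end{definition}

The two sets may overlap. The following lemma needs no equations, and therefore it involves no error.

\begin{lemma}\label{l:cover}
The sets $\On(P)$ and $\Off(P)$ are closed, and their union is $A^r$.
\end{lemma}

\begin{proof}
Each of them is a finite union of projections of closed subsets of the compact space $A^r\times A^n$. They cover $A^r$ by Proposition~\ref{p:families}(1).
\end{proof}

\begin{lemma}\label{l:realize}
Let $\varphi\colon A^r\to[0,1]$ be continuous, and interpret $c_0$ as $0$ and $c_1$ as $1$. Then $P$ has a continuous interpretation such that $\varphi>0$ on $\On(P)$ and $\varphi<1$ on $\Off(P)$.
\end{lemma}

\begin{proof}
Set $P(\xi;\tp w):=H(F_0(\tp w),F_1(\tp w),\varphi(\xi))$. If $\varphi(\xi)=i\in\{0,1\}$, then $P(\xi;-)=F_i$, and Proposition~\ref{p:families}(2) applies.
\end{proof}

\subsection{Clauses}

We reserve two variables $x$ and $y$.

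\begin{definition}
A \emph{literal} is an expression $\tp t\in\On(P)$ or $\tp t\in\Off(P)$, where $P$ is a switch of rank $r$ and $\tp t$ is an $r$-tuple of terms in which $x$ and $y$ do not occur. A \emph{clause} is an expression
\[
L_1\ \&\ \cdots\ \&\ L_k\ \Longrightarrow\ \tau\approx y,
\]
where $k\geq1$, the $L_j$ are literals, and $\tau$ is a term. The conjunction of the literals is its \emph{premise}.
\end{definition}

We turn a clause into equations by introducing operations that test equality, as is customary for discriminator varieties (compare \cite{McKenzie}).

\begin{definition}\label{d:Eq}
Let $\kappa$ be a clause as above, and let $P_j$ and $\tp t_j$ be the switch and the tuple in $L_j$. Choose, for each $j$, a set $S_j$, taken from $\cS_1$ if $L_j$ is an $\On$-literal and from $\cS_0$ otherwise. Let $\tp z_j:=(c_0,z_{j1},\dots,z_{jn},c_1)$, where the $z_{jl}$ are distinct new variables, and form the $k$-tuples of terms
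\[
\alpha:=\bigl(P_j(\tp t_j;\tp z_j^{S_j})\bigr)_{1\leq j\leq k},\qquad
\beta:=\bigl(P_j(\tp t_j;\tp z_j^{S_j^c})\bigr)_{1\leq j\leq k}.
\]
Let $\tp p$ list the variables $z_{jl}$ and the variables of $\kappa$ other than $x$ and $y$. Take a $k$-tuple $\tp w$ of new variables and a new operation symbol $W$, and write
\begin{align}
W(\tp w,\tp w,\tp p,x,y)&\approx y,\label{e:W1}\\
W(\alpha,\beta,\tp p,x,y)&\approx\tau.\label{e:W2}
\end{align}
We let $\Eq(\kappa)$ be the finite set of equations obtained from all choices of $(S_1,\dots,S_k)$. Each clause and each choice receives its own symbol $W$. We call these symbols \emph{auxiliary}.
\end{definition}

\begin{lemma}\label{l:sound}
In an $\eps$-model of $\Eq(\kappa)$ on $A$, every assignment that makes the premise of $\kappa$ true satisfies $d(\tau,y)\leq2\eps$.
\end{lemma}

\begin{proof}
Since the premise is true, there are sets $S_j$ and values of the variables $z_{jl}$ for which $\alpha=\beta$. Assign this common value to $\tp w$. The left-hand sides of \eqref{e:W1} and \eqref{e:W2} are then equal.
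\end{proof}

\begin{lemma}\label{l:complete}
Suppose that the non-auxiliary symbols have continuous interpretations on $A$. Let $\theta$ be a continuous $[0,1]$-valued function of the variables of $\kappa$ other than $x$ and $y$. Assume that $\tau=H(x,y,\theta)$ identically, and that $\theta=1$ whenever the premise of $\kappa$ is true. Then the auxiliary symbols have continuous interpretations that satisfy $\Eq(\kappa)$ exactly.
\end{lemma}

\begin{proof}
Fix a choice of the sets $S_j$, and regard $\theta$ as a function of $\tp p$. In the appropriate power of $A$, consider the closed sets
\[
Z_0:=\{(\tp w,\tp w,\tp p)\},\qquad Z_1:=\{(\alpha(\tp p),\beta(\tp p),\tp p)\},
\]
where $\tp w$ and $\tp p$ range over all tuples. At a point of $Z_0\cap Z_1$ we have $\alpha(\tp p)=\beta(\tp p)$, so the premise is true and $\theta(\tp p)=1$. Therefore the function that equals $1$ on $Z_0$ and $\theta(\tp p)$ on $Z_1$ is well defined and continuous. By Tietze's theorem it has a continuous $[0,1]$-valued extension $\tilde\theta$ to the whole power. The operation
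\[
W(\tp w,\tp w',\tp p,x,y):=H(x,y,\tilde\theta(\tp w,\tp w',\tp p))
\]
satisfies \eqref{e:W1} and \eqref{e:W2}.
\end{proof}

\section{The equations of a counter machine}\label{s:machines}

\begin{definition}
A \emph{machine} $M$ has $m\geq1$ counters with values in $\N$ and a finite set of states, one of which is the initial state $q_0$. Each state carries exactly one instruction of the following kinds.
\begin{enumerate}
\item Halt.
\item Add $1$ to counter $j$ and go to state $q'$.
\item If counter $j$ is $0$, go to state $q'$; otherwise subtract $1$ from it and go to state $q''$. Here we require $j\geq2$.
\end{enumerate}
The machine starts at time $0$ in state $q_0$, with all counters equal to $0$. We write $q_t$ for the state and $\tp k_t=(k_{t,1},\dots,k_{t,m})$ for the counters at time $t$. The \emph{output} of $M$ is $\sup_tk_{t,1}\in\N\cup\{\infty\}$.
\end{definition}

\begin{remark}\label{r:machines}
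Counter machines simulate Turing machines effectively \cite{Minsky}. So their halting problem is $\Sigma_1$-complete. Moreover, from an index of a recursively enumerable set one can compute a machine that never halts and whose output is the cardinality of that set: it runs an enumeration and increments counter $1$ at each new element. The set of indices of infinite recursively enumerable sets is $\Pi_2$-complete \cite[Chapter~IV]{Soare}. Completeness always refers to many-one reductions.
\end{remark}

Take a constant symbol $o$, a unary symbol $s$, a ternary symbol $g$, and, for each state $q$, a switch $P_q$ of rank $m+2$. Take variables $u$, $v$ and $\tp a=(a_1,\dots,a_m)$. We write $\tp a[j:\sigma]$ for the result of replacing the $j$-th entry of $\tp a$ by the term $\sigma$.

We encode instructions by quadruples $(q,\tp l,q',\tp r)$, called \emph{transitions}. A halting state has none. A state $q$ of the second kind has the transition
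\[
(q,\ \tp a,\ q',\ \tp a[j:s(a_j)]),
\]
and a state $q$ of the third kind has the two transitions
\[
(q,\ \tp a[j:o],\ q',\ \tp a[j:o])\qquad\text{and}\qquad(q,\ \tp a[j:s(a_j)],\ q'',\ \tp a).
\]
In every transition, the first entry of $\tp l$ is $a_1$.

\begin{definition}\label{d:Sigma}
Consider the following clauses and equations.
\begin{enumerate}[label=\textup{(M\arabic*)},ref=M\arabic*]
\item\label{M1} The clause $(o,s(o),o,\dots,o)\in\Off(P_{q_0})\Longrightarrow x\approx y$.
\item\label{M2} For each state $q$, the clause $(u,u,\tp a)\in\On(P_q)\Longrightarrow x\approx y$.
\item\label{M3} For each transition $(q,\tp l,q',\tp r)$ and each $u'\in\{u,v\}$, the clause
\[
(u,v,\tp l)\in\On(P_q)\ \&\ (u',s(v),\tp r)\in\Off(P_{q'})\ \Longrightarrow\ g(a_1,x,y)\approx y.
\]
\item\label{M4} The equation $g(o,x,y)\approx x$.
\item\label{M5} The equation $g(s(u),x,y)\approx g(u,x,y)$.
\end{enumerate}
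The finite set $\Sigma_M$ consists of \eqref{M4}, \eqref{M5}, and the equations $\Eq(\kappa)$ for all the clauses $\kappa$ above. The set $\Sigma'_M$ is defined in the same way, after replacing $g(a_1,x,y)$ by $x$ in \eqref{M3} and omitting \eqref{M4} and \eqref{M5}.
\end{definition}

Both sets are computable from $M$. Informally, $(u,v,\tp a)\in\On(P_q)$ says that the machine is in state $q$ with counters $\tp a$ when a clock shows $v$, and that $u$ is a smaller value of the clock. Clause \eqref{M1} starts the run, and \eqref{M2} forbids the clock to recur. Clause \eqref{M3} continues the run unless $g(a_1,x,y)$ has come close to $y$. By \eqref{M4} and \eqref{M5}, this term starts near $x$ and moves only a little with each unit of output.

\section{Approximate satisfaction is \texorpdfstring{$\Pi_2$}{Pi2}-complete}\label{s:main}

\subsection{Lower bounds on the error}

\begin{proposition}\label{p:lower}
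Let $M$ be a machine that does not halt.
\begin{enumerate}
\item We have $\lambda_A(\Sigma'_M)\geq D/2$.
\item If the output of $M$ is $k<\infty$, then $\lambda_A(\Sigma_M)\geq D/(k+3)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume that we have an $\eps$-model of $\Sigma'_M$ with $2\eps<D$, or, in case (2), an $\eps$-model of $\Sigma_M$ with $(k+3)\eps<D$. Assign to $x$ and $y$ two points at distance $D$. For $j\in\N$, let $\bar j\in A$ be the value of $s^j(o)$. We use bars entrywise on tuples.

By Lemma~\ref{l:sound}, the premises of \eqref{M1} and \eqref{M2} are never true. In case (1), the same holds for \eqref{M3}. In case (2), for $j\leq k$, equations \eqref{M4} and \eqref{M5} give $d(g(\bar j,x,y),x)\leq(j+1)\eps$, and hence
\[
d(g(\bar j,x,y),y)\geq D-(k+1)\eps>2\eps.
\]
So, in both cases, the premise of \eqref{M3} is false whenever $a_1=\bar k_{t,1}$ for some time $t$.

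We claim that
\begin{equation}\label{e:run}
(\bar i,\overline{t+1},\bar{\tp k}_t)\in\On(P_{q_t})\qquad\text{for all }0\leq i\leq t.
\end{equation}
For $t=0$, the tuple is not in $\Off(P_{q_0})$, because the premise of \eqref{M1} is false; so it is in $\On(P_{q_0})$ by Lemma~\ref{l:cover}. Assume \eqref{e:run} for $t$. The step of $M$ at time $t$ gives a transition $(q_t,\tp l,q_{t+1},\tp r)$ and values of $\tp a$ for which $\tp l$ and $\tp r$ evaluate exactly to $\bar{\tp k}_t$ and $\bar{\tp k}_{t+1}$. Put $v:=\overline{t+1}$. For $i\leq t$, use the clause \eqref{M3} in which $u'$ is $u$, with $u:=\bar i$. For $i=t+1$, use the clause in which $u'$ is $v$, with $u:=\bar0$. Its first literal is true and its premise is false. Hence
\[
(\bar i,\overline{t+2},\bar{\tp k}_{t+1})\notin\Off(P_{q_{t+1}}),
\]
and Lemma~\ref{l:cover} yields \eqref{e:run} for $t+1$.

By compactness, there are times $t_1<t_2<\cdots$, all with the same state $q$, such that $(\overline{t_j+1},\bar{\tp k}_{t_j})$ converges to some $(p,\tp b)$. Since $t_j+1\leq t_{j+1}$, the claim gives
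\[
(\overline{t_j+1},\ \overline{t_{j+1}+1},\ \bar{\tp k}_{t_{j+1}})\in\On(P_q)
\]
for all $j$. The set $\On(P_q)$ is closed, so it contains $(p,p,\tp b)$. This makes the premise of \eqref{M2} true, a contradiction.
\end{proof}

\subsection{Models from finite runs}

To construct models, we surround the configurations of a finite part of the run by neighbourhoods whose radii grow with time.

\begin{notation}\label{n:model}
Let $T\in\N$ be a time reached by the run of $M$. Set
\[
\gamma:=\frac1{T+2},\qquad\delta:=\frac{\gamma}{2(T+1)}.
\]
Interpret $o$ and $c_0$ as $0$, interpret $c_1$ as $1$, and set $s(p):=\min\{\pi(p)+\gamma,1\}$. For $t\leq T$, set
\[
K_t:=\{\,\gamma\cdot(i,t+1,\tp k_t)\mid i\in\N,\ i\leq t\,\}.
\]
The entries of $\tp k_t$ are at most $t$, so $K_t\subseteq[0,1]^{m+2}$. With $\dist$ denoting the distance in the maximum norm, define $\varphi_t\colon A^{m+2}\to[0,1]$ by
\[
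\varphi_t(\xi):=\min\Bigl\{1,\ \max\Bigl\{0,\ t+1-\frac{\dist(\pi(\xi),K_t)}{\delta}\Bigr\}\Bigr\}.
\]
Thus $\varphi_t(\xi)=1$ precisely when the distance is at most $t\delta$, and $\varphi_t(\xi)>0$ precisely when it is less than $(t+1)\delta$. Note that $(t+1)\delta\leq\gamma/2$. Finally, interpret $P_q$ by applying Lemma~\ref{l:realize} to
\[
\varphi^q:=\max\{\,\varphi_t\mid t\leq T,\ q_t=q\,\},
\]
where the maximum of the empty set is $0$.
\end{notation}

\begin{lemma}\label{l:step}
Let $(q,\tp l,q',\tp r)$ be a transition and let $u'\in\{u,v\}$. Let $\xi$ and $\xi'$ be the values of $(u,v,\tp l)$ and $(u',s(v),\tp r)$ under some assignment. If $t<T$, $q_t=q$ and $\varphi_t(\xi)>0$, then $q_{t+1}=q'$ and $\varphi_{t+1}(\xi')=1$.
\end{lemma}

\begin{proof}
Say that $p\in A$ \emph{represents} $j\in\N$ if $|\pi(p)-j\gamma|<(t+1)\delta$. We record three facts.
\begin{enumerate}[label=(\alph*)]
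\item The element $o$ represents only $0$.
\item If $p$ represents $j\leq T$, then $s(p)$ represents $j+1$. Indeed, $(j+1)\gamma\leq1$, and truncation at $1$ does not increase distances.
\item If $s(p)$ represents $j\leq T$, then $j\geq1$ and $p$ represents $j-1$. Indeed, $s(p)<T\gamma+\gamma/2<1$, and so $s(p)=\pi(p)+\gamma\geq\gamma$.
\end{enumerate}
By hypothesis, the entries of $\xi$ represent those of $(i,t+1,\tp k_t)$ for some $i\leq t$, and all these integers are at most $T$. If $q$ tests a counter, (a) and (c) show that the given transition is the one that $M$ takes at time $t$. If $q$ increments a counter, it has only one transition. Hence $q_{t+1}=q'$.

By (b) and (c), the entries of $\xi'$ represent those of $(i',t+2,\tp k_{t+1})$, where $i'$ is $i$ or $t+1$. Therefore $\dist(\pi(\xi'),K_{t+1})<(t+1)\delta$, and $\varphi_{t+1}(\xi')=1$.
\end{proof}

\begin{lemma}\label{l:premises}
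Under the interpretation of Notation~\ref{n:model}, the premises of \eqref{M1} and \eqref{M2} are never true. If the premise of a clause \eqref{M3} is true, then $q=q_T$ and $\pi(a_1)>(k_{T,1}-1)\gamma$.
\end{lemma}

\begin{proof}
The tuple in \eqref{M1} belongs to $K_0$. So $\varphi^{q_0}$ equals $1$ on it, and it is not in $\Off(P_{q_0})$.

The first two entries of a point of $K_t$ differ by at least $\gamma$. So $\pi(u,u,\tp a)$ has distance at least $\gamma/2$ from every $K_t$. Hence $\varphi^q(u,u,\tp a)=0$, and $(u,u,\tp a)\notin\On(P_q)$.

Suppose that the premise of \eqref{M3} is true, and let $\xi$ and $\xi'$ be as in Lemma~\ref{l:step}. Then $\varphi^q(\xi)>0$ and $\varphi^{q'}(\xi')<1$. Choose $t\leq T$ with $q_t=q$ and $\varphi_t(\xi)>0$. Lemma~\ref{l:step} rules out $t<T$. So $q=q_T$ and $|\pi(a_1)-k_{T,1}\gamma|<\gamma/2$.
\end{proof}

\begin{proposition}\label{p:upper}
Let $M$ be a machine.
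\begin{enumerate}
\item If $M$ halts, then $\Sigma'_M$ is compatible with $A$.
\item If the output of $M$ is infinite, then $\lambda_A(\Sigma_M)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), let $T$ be the halting time. The state $q_T$ has no transitions, so by Lemma~\ref{l:premises} no premise is ever true. Every clause has $\tau=x$, and we apply Lemma~\ref{l:complete} to it with $\theta=0$.

For (2), let $j\geq1$, and choose $T$ with $k_{T,1}\geq j+1$. Set
\[
\theta(p):=\min\Bigl\{\frac{\pi(p)}{j\gamma},1\Bigr\},\qquad g(p,x,y):=H(x,y,\theta(p)).
\]
By Lemma~\ref{l:premises}, we have $\theta(a_1)=1$ whenever the premise of \eqref{M3} is true. Thus Lemma~\ref{l:complete} applies to \eqref{M3} with the function $\theta(a_1)$, and to \eqref{M1} and \eqref{M2} with the function $0$. Equation \eqref{M4} holds exactly. Since $|\theta(s(p))-\theta(p)|\leq1/j$, the error in \eqref{M5} is at most
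\[
\sup\{\,d(H(x,y,r),H(x,y,r'))\mid x,y\in A,\ |r-r'|\leq1/j\,\}.
\]
This tends to $0$ as $j\to\infty$, because $H$ is uniformly continuous.
\end{proof}

\subsection{Completeness and inseparability}

It remains to combine the two bounds.

\begin{theorem}\label{t:main}
For every space $A$ as in Notation~\ref{n:standing}, the set of finite $\Sigma$ with $\lambda_A(\Sigma)=0$ is $\Pi_2$-hard. If $A$ is a contractible finite simplicial complex with more than one point, endowed with any metric that induces its topology, then this set is $\Pi_2$-complete.
\end{theorem}

\begin{proof}
Let $M$ be a machine that does not halt. By Propositions~\ref{p:lower}(2) and~\ref{p:upper}(2), we have $\lambda_A(\Sigma_M)=0$ if and only if the output of $M$ is infinite. Hardness follows from Remark~\ref{r:machines}. A finite complex is compact and embeds in a Euclidean space, so this applies to the complexes in the statement. For them, membership in $\Pi_2$ follows from Theorem~\ref{t:Taylor} and Remark~\ref{r:metric}.
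\end{proof}

\begin{theorem}\label{t:gap}
Let $A$ be as in Notation~\ref{n:standing}. No recursive set contains all the finite $\Sigma$ compatible with $A$ and omits all the finite $\Sigma$ with $\lambda_A(\Sigma)\geq\diam(A)/2$. In particular, $\lambda_A$ is not a computable real-valued function of $\Sigma$.
\end{theorem}

\begin{proof}
By Propositions~\ref{p:lower}(1) and~\ref{p:upper}(1), such a set would contain $\Sigma'_M$ if and only if $M$ halts.
\end{proof}

\section{The unit interval}\label{s:interval}

On $[0,1]$, with its usual metric, the possible errors can be listed. We cut a nonnegative real $x$ into its unit layers $((x-j)\lor0)\land1$, for $j\in\N$, and deform all the layers in the same way. The layers form the good sequence of $x$ in the sense of Mundici \cite{Mundici}; see \cite{Abbadini} for this decomposition in lattice-ordered monoids. Deformations of fractional parts are also familiar from timed automata \cite{AlurDill}.

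\begin{lemma}\label{l:layers}
Let $k\geq1$ be an integer, and let $L,L'\in(k,k+1)$. There is a homeomorphism $h$ of $[0,1]$ such that $|x-y|\leq1/L$ implies $|h(x)-h(y)|\leq1/L'$.
\end{lemma}

\begin{proof}
Choose an increasing homeomorphism $\psi$ of $[0,1]$ with $\psi(L-k)=L'-k$, and set
\[
\Psi(x):=\sum_{j\in\N}\psi\bigl(((x-j)\lor0)\land1\bigr)=\lfloor x\rfloor+\psi(x-\lfloor x\rfloor).
\]
Then $\Psi$ is an increasing homeomorphism of $[0,\infty)$, with $\Psi(x+1)=\Psi(x)+1$ and $\Psi(L)=L'$. So $x\leq y\leq x+1$ implies $\Psi(x)\leq\Psi(y)\leq\Psi(x)+1$. Take $h(x):=\Psi(Lx)/L'$.
\end{proof}

\begin{example}\label{ex:Delta}
For $k\geq2$, let $\Delta_k$ consist of the $k$ equations
\begin{align*}
x&\approx f_1(z,z,x,y),\\
f_j(z,z',x,y)&\approx f_{j+1}(z,z',x,y)\qquad(1\leq j\leq k-2),\\
f_{k-1}(z,s(z),x,y)&\approx y.
\end{align*}
They have a two-element model: let $s$ be the transposition, and let $f_j$ return $x$ if $z=z'$ and $y$ otherwise. On $[0,1]$, every continuous $s$ has a fixed point. Substituting it for $z$ and $z'$ gives $\lambda_{([0,1],d)}(\Delta_k)\geq1/k$ for every metric $d$ of diameter $1$ that induces the usual topology. For the usual metric equality holds, as is shown by $f_j(z,z',x,y):=x+\frac jk(y-x)$.

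The infimum of $\lambda$ over all such metrics is Taylor's invariant $\delta^-$. It therefore takes every value $1/k$ with $k\geq2$. This answers \cite[Problem~5]{TaylorApprox}, which asks whether it has values other than $0$, $1/2$ and $1$.
\end{example}

\begin{theorem}\label{t:values}
For every set of equations $\Sigma$, we have
\[
\lambda_{[0,1]}(\Sigma)\in\{0\}\cup\{\,1/k\mid k=1,2,3,\dots\,\}.
\]
Each of these values is attained by a finite set.
\end{theorem}

\begin{proof}
Write $\lambda:=\lambda_{[0,1]}(\Sigma)$; clearly $\lambda\leq1$. Suppose that $1/(k+1)<\lambda<1/k$ for an integer $k\geq1$. Choose $L$ and $L'$ with $k<L<1/\lambda<L'<k+1$. Then $\Sigma$ has a $1/L$-model. Conjugate all its operations by the homeomorphism of Lemma~\ref{l:layers}. This conjugates all term operations, and so it produces a $1/L'$-model. Since $1/L'<\lambda$, we have a contradiction.

The values are attained by $\{x\approx x\}$, by $\{x\approx y\}$, and by the sets $\Delta_k$.
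\end{proof}

\begin{corollary}
Let $\alpha>0$. The set of finite $\Sigma$ with $\lambda_{[0,1]}(\Sigma)<\alpha$ is $\Sigma_1$-complete if $\alpha\leq1/2$, and recursive if $\alpha>1/2$.
\end{corollary}

\begin{proof}
As observed in \cite{TaylorApprox}, we have $\lambda_{[0,1]}(\Sigma)=1$ if $\Sigma$ contains an equation between distinct variables, and otherwise the constant operations with value $1/2$ give $\lambda_{[0,1]}(\Sigma)\leq1/2$. This settles the case $\alpha>1/2$.

Let $\alpha\leq1/2$. By Theorem~\ref{t:values} we may take $\alpha$ rational, and then the set is recursively enumerable by Theorem~\ref{t:Taylor}. By Propositions~\ref{p:lower}(1) and~\ref{p:upper}(1), it contains $\Sigma'_M$ if and only if $M$ halts.
\end{proof}

In particular, the constant $1/2$ in Theorem~\ref{t:gap} cannot be increased.

\section{Further research}

We have not determined the complexity for every finite complex. For a finite discrete space the problem is decidable, by inspection of all operation tables. For connected complexes that are not contractible, our construction of models is unavailable. It would be interesting to know for which of them the set in Theorem~\ref{t:main} is still $\Pi_2$-complete.

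Finite dimension enters through Proposition~\ref{p:families}, which fails for the Hilbert cube because its finite powers embed in it. We do not know the complexity of approximate satisfaction on that space.

\appendix

\section{Groups of exponent 2 and Boolean algebras}\label{s:boolean}

Let $\Gamma$ be the set of all identities in one binary symbol $+$ that hold in groups of exponent $2$. Let $\Gamma_0\subseteq\Gamma$ consist of
\begin{align}
x+(y+y)&\approx x,\label{e:G1}\\
x+((x+y)+(x'+y'))&\approx x'+(y+y'),\label{e:G2}\\
x+((x'+y)+(x+y'))&\approx x'+(y+y').\label{e:G3}
\end{align}
Let $B$ be the set of all identities of Boolean algebras. The value of $\lambda$ depends on the chosen axioms; like the lower bounds for groups in \cite{TaylorApprox}, ours use consequences of the usual ones.

\begin{theorem}\label{t:boolean}
Let $A$ be a metric space, and let $C\subseteq A$ be a continuum.
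\begin{enumerate}
\item If $A$ admits a continuous injection into $\R^n$, then $\lambda_A(\Gamma_0)\geq\diam(C)/(n+3)$.
\item If $A$ is compact, or admits a continuous injection into some $\R^n$, then
\[
\lambda_A(B)\geq\lambda_A(\Gamma)\geq\diam(C)/2.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $+$ be a continuous operation on $A$, let $a,b\in C$, and set
\[
F(w_0,\dots,w_n):=w_0+(w_1+(\cdots+(w_n+a)\cdots)).
\]
Given a continuous $\iota\colon A\to\R^n$, Lemma~\ref{l:BU} provides a chain $\tp z$ in $C$ from $a$ to $b$ and a set $S$ such that
\begin{equation}\label{e:iota}
\iota(F(\tp z^S))=\iota(F(\tp z^{S^c})).
\end{equation}

For (1), take $\iota$ injective, and suppose that $+$ is an $\eps$-model of $\Gamma_0$. Define $U_{n+1}:=V_{n+1}:=a$ and, for $i=n,\dots,0$,
\[
U_i:=(\tp z^S)_i+U_{i+1},\qquad V_i:=(\tp z^{S^c})_i+V_{i+1}.
\]
Put $p_i:=z_i+(U_i+V_i)$. By \eqref{e:iota} we have $U_0=V_0$. Hence \eqref{e:G1} gives $d(a,p_0)\leq\eps$, and also $d(p_{n+1},b)\leq\eps$. The entries $(\tp z^S)_i$ and $(\tp z^{S^c})_i$ are $z_i$ and $z_{i+1}$ in some order, so \eqref{e:G2} or \eqref{e:G3} gives $d(p_i,p_{i+1})\leq\eps$. Thus $d(a,b)\leq(n+3)\eps$.

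For (2), suppose that $+$ is an $\eps$-model of $\Gamma$, and consider the closed set
\[
Z:=\{\,(p,q)\in A^2\mid d(a+(p+q),b)\leq\eps\,\}.
\]
With the $z_i$ read as variables and $a$ read as $z_0$, the equation
\[
z_0+(F(\tp z^S)+F(\tp z^{S^c}))\approx z_{n+1}
\]
belongs to $\Gamma$, because the sum telescopes. So, for every $n$ and every continuous $\iota\colon A\to\R^n$, the set $Z$ contains a pair $(p,q)$ with $\iota(p)=\iota(q)$.

It follows that $Z$ meets the diagonal. This is immediate if some $\iota$ is injective. If $A$ is compact, let $\iota$ list the distances to the points of a finite $\eta$-net; then $d(p,q)\leq2\eta$, and we let $\eta$ tend to $0$ and use compactness of $Z$. From $(p,p)\in Z$ and \eqref{e:G1} we obtain $d(a,b)\leq2\eps$.

Finally, in an $\eps$-model of $B$, a fixed term for the symmetric difference defines an $\eps$-model of $\Gamma$.
\end{proof}

In particular, $\lambda_A(B)\geq\diam(A)/2$ for every continuum $A$, which is an estimate of the kind requested in \cite[Problem~2]{TaylorApprox}. Taking long segments for $C$ gives the following.

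\begin{corollary}
For every $n\geq1$, we have $\lambda_{\R^n}(\Gamma_0)=\lambda_{\R^n}(\Gamma)=\lambda_{\R^n}(B)=\infty$.
\end{corollary}

\section{Analytic operations on the real line}\label{s:analytic}

Problem~10 of \cite{TaylorApprox} asks whether the finite sets of equations that have a real-analytic model on $\R$ are recursively inseparable from those with $\lambda_\R(\Sigma)>0$. We show that they are. We encode a word problem by pairs, in the manner of Mihailova \cite{Mihailova}, and use a theta series as a model.

By the Novikov--Boone theorem, some finitely presented group has unsolvable word problem \cite[Chapter~12]{Rotman}. Write it as $G/N$, where $G$ is free of finite rank, and realize $G$ as a subgroup of $\mathrm{SL}_2(\Z)$. The group $G$ acts on the space $\mathcal P$ of positive definite real symmetric $2\times2$ matrices by $g\cdot P:=gPg^{\mathsf T}$. Let $I$ be the identity matrix.

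\begin{lemma}\label{l:theta}
There is a real-analytic function $\Theta\colon\mathcal P\times\mathcal P\to\R$ such that
\begin{enumerate}
\item $\Theta(g\cdot P,g\cdot Q)=\Theta(P,Q)$ for $g\in G$;
\item $\Theta(g\cdot P,Q)=\Theta(P,Q)$ for $g\in N$;
\item $\Theta(g\cdot I,I)<\Theta(I,I)$ for $g\in G\setminus N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\|h\|^2:=\tr(hh^{\mathsf T})$. For $h\in\mathrm{SL}_2(\Z)$ we have $\|h\|^2\geq2$, with equality only for the four integral rotations. Since $G$ is torsion-free, $\|h\|^2\geq3$ on $G\setminus\{I\}$. By dominated convergence, we may fix $\beta>0$ so large that
\[
\sum_{h\in G\setminus\{I\}}e^{-\beta\|h\|^2}<e^{-2\beta}.
\]
Set
\[
\Theta(P,Q):=\sum_{h\in N}\exp\bigl(-\beta\tr(hPh^{\mathsf T}Q^{-1})\bigr).
\]
For $P,Q\in\mathcal P$, the trace equals $\|Q^{-1/2}hP^{1/2}\|^2$, a positive definite quadratic form in the entries of $h$. On a small complex neighbourhood of $(P,Q)$, its real part is therefore at least $c\|h\|^2$ for some $c>0$. The series converges uniformly there, and so $\Theta$ is analytic.

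Properties (1) and (2) follow from the substitutions $h\mapsto g^{-1}hg$ and $h\mapsto hg$. For $g\notin N$, the coset $Ng$ omits $I$, and so
\[
\Theta(g\cdot I,I)=\sum_{h\in Ng}e^{-\beta\|h\|^2}<e^{-2\beta}\leq\Theta(I,I).\qedhere
\]
\end{proof}

\begin{theorem}
No recursive set contains all the finite $\Sigma$ that have a real-analytic model on $\R$ and omits all the finite $\Sigma$ with $\lambda_\R(\Sigma)=\infty$.
\end{theorem}

\begin{proof}
Let $Y$ consist of the free generators of $G$ and their inverses. Let $R$ consist of the finitely many defining relators and the words $aa^{-1}$ with $a\in Y$. A word over $Y$ represents an element of $N$ precisely when insertions and deletions of words of $R$ turn it into the empty word.

Take three ternary symbols $a_1,a_2,a_3$ for each $a\in Y$. For a triple of terms $\tp p$, write $a\tp p:=(a_1(\tp p),a_2(\tp p),a_3(\tp p))$, and extend this to words by $(av)\tp p:=a(v\tp p)$. Take also a triple of constants $\tp e$ and a symbol $f$ of arity $8$. For a word $w$, let $\Sigma_w$ consist of the following equations, where $\tp p$ and $\tp q$ are triples of variables:
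\begin{align*}
f(a\tp p,\tp q,x,y)&\approx f(\tp p,a^{-1}\tp q,x,y)&&(a\in Y),\\
f(r\tp p,\tp q,x,y)&\approx f(\tp p,\tp q,x,y)&&(r\in R),\\
f(\tp e,\tp e,x,y)&\approx x,\\
f(w\tp e,\tp e,x,y)&\approx y.
\end{align*}

Suppose that $w$ represents an element of $N$, and that $\Sigma_w$ has an $\eps$-model on $\R$. For words $u$ and $v$, write $[u,v]:=f(v\tp e,u^{-1}\tp e,x,y)$, where $u^{-1}$ is the formal inverse. The first two equations give
\[
\bigl|[u,av]-[ua,v]\bigr|\leq\eps,\qquad\bigl|[u,rv]-[u,v]\bigr|\leq\eps.
\]
So we can move the comma to any position of a word, and insert or delete a word of $R$ there. With $\varnothing$ the empty word, we pass from $[\varnothing,w]$ to $[\varnothing,\varnothing]$ in a number $l$ of steps that does not depend on $x$ and $y$. Hence $|x-y|\leq(l+2)\eps$ for all reals $x$ and $y$, which is impossible. Thus $\lambda_\R(\Sigma_w)=\infty$.

Suppose that $w$ does not represent an element of $N$. Identify $\R^3$ with $\mathcal P$ by the analytic diffeomorphism
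\[
\tp p\longmapsto LL^{\mathsf T},\qquad L:=\begin{pmatrix}e^{p_1}&0\\p_2&e^{p_3}\end{pmatrix}.
\]
Interpret $\tp e$ as $I$, and $a_1,a_2,a_3$ as the coordinates of the action of $a$. Set
\[
f(P,Q,x,y):=x+\frac{\Theta(I,I)-\Theta(P,Q)}{\Theta(I,I)-\Theta(w\cdot I,I)}\,(y-x).
\]
By Lemma~\ref{l:theta}, these are analytic operations that satisfy $\Sigma_w$.

A recursive set as in the statement would therefore solve the word problem of $G/N$.
\end{proof}

\section{Failure of the finiteness condition}\label{s:finiteness}

Let $\Sigma^\star$ denote the deductive closure of $\Sigma$. Problem~8 of \cite{TaylorApprox} asks whether $\lambda_A(\Sigma^\star)>0$ implies $\lambda_A(\Sigma_0^\star)>0$ for some finite subset $\Sigma_0$. This would be necessary for the property to be a Mal'tsev condition. It fails for every space in Notation~\ref{n:standing}, and in particular for $[0,1]$.

\begin{proposition}
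Let $A$ be as in Notation~\ref{n:standing}. Let $e_0,e_1,\dots$ be constants, and let $\Sigma$ consist of
\[
f(z,z,x,y)\approx x,\qquad f(e_i,e_j,x,y)\approx y\quad(i\neq j).
\]
Then $\lambda_A(\Sigma^\star)\geq\diam(A)/2$, whereas every finite subset of $\Sigma^\star$ is compatible with $A$.
\end{proposition}

\begin{proof}
In an $\eps$-model of $\Sigma$, a subsequence of $(e_i)$ converges to some $z$. By continuity, $f(z,z,x,y)$ is within $\eps$ of both $x$ and $y$. So $2\eps\geq\diam(A)$.

A finite subset of $\Sigma^\star$ follows from finitely many equations of $\Sigma$. Interpret the constants occurring in these by distinct points, at mutual distance at least $\eta>0$, and set
\[
f(z,z',x,y):=H(x,y,\min\{d(z,z')/\eta,1\}).\qedhere
\]
\end{proof}

\end{document}
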